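\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\calclayout

\title{The Gabriel-Roiter measure beyond finite length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 18E10; Secondary: 06A07, 16G10, 16G30}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem{exm}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ind}{\operatorname{ind}\nolimits}
\newcommand{\Sub}{\operatorname{Sub}\nolimits}
\newcommand{\Ker}{\operatorname{Ker}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\coh}{\operatorname{coh}\nolimits}
\newcommand{\fgmod}{\operatorname{mod}\nolimits}
\newcommand{\op}{\mathrm{op}}
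\newcommand{\dn}{{\downarrow}}

\def\a{\alpha}
\def\p{\phi}
\def\m{\mu}
\def\la{\lambda}
\def\La{\Lambda}
\def\A{{\mathcal A}}
\def\C{{\mathcal C}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\bbN{\mathbb N}
\def\bbP{\mathbb P}
\def\bbQ{\mathbb Q}
\def\bbR{\mathbb R}
\def\bbZ{\mathbb Z}

\begin{document}

\begin{abstract}
Krause characterized the Gabriel-Roiter measure of an abelian length
category by three axioms. We drop the finiteness hypothesis and
determine the exact range of this characterization. It holds for all
length functions on a partially ordered set if and only if there is
no infinite descending sequence of incomparable pairs in which one
member changes at a time. In particular, it holds for every artinian
abelian category. Gabriel's main property is extended to artinian
categories satisfying a form of Nakayama's lemma. By duality, this
covers coherent sheaves on projective schemes and finitely generated
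modules over complete local rings.
\end{abstract}

\maketitle

The Gabriel-Roiter measure goes back to Roiter's solution of the first
Brauer-Thrall conjecture \cite{Ro}. It was defined by Gabriel \cite{G}
and turned into a tool for algebras of infinite representation type by
Ringel \cite{R}. Krause showed that three axioms determine the measure
of an abelian length category \cite[Theorem~3.1]{K1}; see also
\cite{K2}. He deduced this from a theorem on partially ordered sets
with a length function which takes only finitely many values below
each element \cite[Theorem~1.7]{K1}. The theory has since been carried
over to finite exact categories by Br\"ustle, Hassoun, Langford, and
Roy \cite{BHLR}, and to extriangulated length categories by Wang and
Wei \cite{WW}. In both cases lengths are natural numbers, so Krause's
finiteness condition remains in force. There is also a measure for
modules of infinite length \cite{R,KP}, but it depends only on their
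submodules of finite length.

The purpose of this note is to find out how far the axioms reach when
no finiteness is assumed. It turns out that they define a measure on
every artinian abelian category, and dually on every noetherian one.
The values are again totally ordered, although an object need no
longer have a Gabriel-Roiter predecessor.

The first part of the paper deals with a partially ordered set $S$ and
a strictly increasing map $\la$ from $S$ to an arbitrary totally
ordered set. We prove that the axioms have a unique solution for every
$\la$ precisely when $S$ contains no \emph{staircase}
(Theorem~\ref{th:poset}). By this we mean an infinite sequence of
incomparable pairs, each obtained from the previous one by lowering
one of its two members. Outside this range even existence can fail.
In fact, for any countably infinite tree there is a pair $(S,\la)$
whose solutions correspond to the infinite branches of the tree
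(Proposition~\ref{pr:tree}).

The second part is devoted to abelian categories. The main result is
Theorem~\ref{th:main}, which contains Krause's theorem as the case of
a length category. We then prove Gabriel's main property in two
situations. It holds for any additive length function on an artinian
category, for instance the Hilbert polynomial on the opposite of a
category of coherent sheaves. And it holds for a suitable refinement
of the ordinal length, provided that the category satisfies a form of
Nakayama's lemma (Theorem~\ref{th:nak}). For a noetherian algebra this
gives a complete answer: the dual measure extends to all finitely
generated modules, keeping its main property, if and only if the
indecomposable ones have local endomorphism rings.

\section{Staircases and length functions}

\subsection*{Length functions}
Fix a partially ordered set $(S,\leq)$. For $x\in S$ put
$\dn x=\{x'\in S\mid x'\leq x\}$. A \emph{down-set} is a union of such
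sets. By a \emph{length function} we mean any map $\la\colon S\to T$
to a totally ordered set such that $x<y$ implies $\la(x)<\la(y)$.
These are the conditions (L1) and (L2) of \cite{K1}. We omit (L3),
which asks that each set $\la(\dn x)$ be finite.

A map $\m$ from $S$ to a partially ordered set is called a
\emph{measure} for $\la$ if Krause's axioms hold for all $x,y\in S$:
\begin{enumerate}
\item[(M1)] If $x\leq y$, then $\m(x)\leq\m(y)$.
\item[(M2)] If $\m(x)=\m(y)$, then $\la(x)=\la(y)$.
\item[(M3)] If $\la(x)\geq\la(y)$ and $\m(x')<\m(y)$ for all $x'<x$,
then $\m(x)\leq\m(y)$.
\end{enumerate}
Two maps from $S$ to partially ordered sets are \emph{equivalent} if
they induce the same preorder on $S$. By (M1) and (M2), a measure is
strictly increasing. Its restriction to a down-set is again a measure.

\subsection*{Staircases}
A \emph{staircase} in $S$ is a sequence $(x_n,y_n)_{n\geq 0}$ such
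that, for every $n$, the elements $x_n$ and $y_n$ are incomparable and
\[
(x_{n+1}<x_n\text{ and }y_{n+1}=y_n)\quad\text{or}\quad
(x_{n+1}=x_n\text{ and }y_{n+1}<y_n).
\]

\begin{exm}
(1) If $S$ satisfies the descending chain condition, then it has no
staircase. This is so whenever $S$ admits a length function
satisfying (L3).

(2) Chains have no staircases. More generally, take an ordinal sum of
posets without staircases, indexed by any totally ordered set. It has
no staircase, since a staircase would lie in a single summand.

(3) An infinite descending chain, together with an element that is
incomparable to all its members, gives a staircase.
\end{exm}

\subsection*{Basic properties}
Let $\la\colon S\to T$ be a length function. The usual definition of
the measure as a maximum over finite chains is not available. Instead
we collect the inequalities which follow directly from the axioms. Let
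$\preceq$ and $\prec$ be the smallest relations on $S$ that are closed
under the following rules.
\begin{enumerate}
\item[(R1)] $x\preceq x$.
\item[(R2)] If $x\prec y$, then $x\preceq y$.
\item[(R3)] If $x\preceq y'$ for some $y'<y$, then $x\prec y$.
\item[(R4)] Suppose $x'\prec y$ for all $x'<x$. If $\la(x)\geq\la(y)$,
then $x\preceq y$. If $\la(x)>\la(y)$, then $x\prec y$.
\end{enumerate}
These rules are an infinitary variant of those for Dershowitz's
recursive path ordering \cite{D}, with shorter elements taking
precedence. The relations are obtained by applying the rules
transfinitely often. So each valid formula $x\preceq y$ or $x\prec y$
has an ordinal \emph{rank}, and it is the conclusion of a rule whose
premises have smaller rank. Note that $x<y$ implies $x\prec y$.

\begin{lem}\label{le:rules}
Let $x,y,z\in S$.
\begin{enumerate}
\item If $x\preceq y\preceq z$, then $x\preceq z$. If moreover
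$x\prec y$ or $y\prec z$, then $x\prec z$.
\item $x\prec y$ and $y\preceq x$ cannot both hold.
\item If $x\preceq y$ and $\la(x)\neq\la(y)$, then $x\prec y$.
\item For any measure $\m$, the relation $x\preceq y$ implies
$\m(x)\leq\m(y)$, and $x\prec y$ implies $\m(x)<\m(y)$.
\item If $S$ has no staircase, then $x\preceq y$ or $y\prec x$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $A$ be a valid formula $x\preceq y$ or $x\prec y$, and let $B$
be a valid formula $y\preceq z$ or $y\prec z$. We show $x\preceq z$,
and $x\prec z$ if $A$ or $B$ is strict, by induction on the rank of
$B$ and, for fixed $B$, on the rank of $A$.

There is nothing to prove if one of the formulas comes from (R1). If
one comes from (R2), replace it by its premise. If $B$ comes from
(R3), say $y\preceq z'<z$, then $x\preceq z'$ by induction, and so
$x\prec z$. Thus we may assume that $B$ comes from (R4). If $A$ comes
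from (R3), say $x\preceq y'<y$, then $y'\prec z$ is a premise of $B$,
and induction gives $x\prec z$. If $A$ comes from (R4), then induction
applies to each premise $x'\prec y$ of $A$ together with $B$. Hence
$x'\prec z$ for all $x'<x$. We have $\la(x)\geq\la(y)\geq\la(z)$, and
$\la(x)>\la(z)$ if $A$ or $B$ is strict. Now apply (R4).

(2) We show by induction on the rank that $x\preceq y$ excludes $y<x$
and that $x\prec y$ excludes $y\leq x$. This is immediate for (R1) and
(R2). In (R3), the inequality $y\leq x$ would give $y'<x$. In (R4),
the inequality $y<x$ would make $y\prec y$ a premise, and $y=x$ is
impossible when $\la(x)>\la(y)$. Thus $x\prec x$ never holds, and the
assertion follows from (1).

(3) The formula $x\preceq y$ comes from (R2), or from (R4) with
$\la(x)>\la(y)$.

(4) The relations $\m(x)\leq\m(y)$ and $\m(x)<\m(y)$ are closed under
(R1) -- (R4).

(5) Call $(x,y)$ \emph{undecided} if neither $x\preceq y$ nor
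$y\prec x$. In that case $x$ and $y$ are incomparable. If
$\la(x)\geq\la(y)$, then (R4) provides $x'<x$ with $x'\not\prec y$.
We have $y\not\preceq x'$ by (R3), so $(y,x')$ is undecided. If
$\la(x)<\la(y)$, then (R4) provides $y'<y$ with $y'\not\prec x$. We
have $x\not\preceq y'$ by (R3) and (R2), so $(x,y')$ is undecided.
Repeating this step, we see that an undecided pair gives rise to a
staircase.
\end{proof}

Thus $\preceq$ is a preorder. We write $\la^*$ for the canonical map
from $S$ to the associated partially ordered set.

\begin{prop}\label{pr:exist}
If $S$ has no staircase, or if $\la$ is injective, then $\la^*$ is a
measure for $\la$.
\end{prop}
\begin{proof}
We use Lemma~\ref{le:rules}. Condition (M1) is clear, and (M2) follows
from (2) and (3). Next observe that $\la^*(x)<\la^*(y)$ implies
$x\prec y$. This follows from (5) under the first hypothesis and from
(3) under the second. Hence (M3) is a consequence of (R4).
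\end{proof}

\subsection*{An axiomatic characterization}
We can now describe the posets on which the axioms determine a
measure.

\begin{thm}\label{th:poset}
For a partially ordered set $S$ the following are equivalent.
\begin{enumerate}
\item $S$ has no staircase.
\item Every length function on $S$ has exactly one measure, up to
equivalence.
\item Every length function on $S$ has at most one measure, up to
equivalence.
\end{enumerate}
In that case the measure for $\la$ is $\la^*$, and its values are
totally ordered.
\end{thm}
\begin{proof}
(1) $\Rightarrow$ (2): The map $\la^*$ is a measure by
Proposition~\ref{pr:exist}, and its values are totally ordered by
Lemma~\ref{le:rules}(5). Let $\m$ be any measure. If $x\preceq y$,
then $\m(x)\leq\m(y)$. Otherwise $y\prec x$, and then $\m(y)<\m(x)$.
So $\m$ is equivalent to $\la^*$.

(2) $\Rightarrow$ (3) is trivial.

(3) $\Rightarrow$ (1): Let $(x_n,y_n)_{n\geq 0}$ be a staircase. The
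down-sets $D_n=\dn x_n\cup\dn y_n$ form a descending chain. At most
one of the sequences $(x_n)$ and $(y_n)$ is eventually constant. If
this happens, with final value $c$, we add the set
$\dn c\subseteq\bigcap_nD_n$ to the chain. There is a total order on
$S$ which extends $\leq$ and has all members of the chain as initial
segments. To obtain it, compare two elements first by the collections
of members which do not contain them, and break ties by any linear
extension of $\leq$. Let $\la$ be the identity map from $S$ to this
totally ordered set. We construct a measure $\m$ for $\la$ with
$\m(y_0)<\m(x_0)$. The choice of $\la$ is symmetric in the two
sequences, so there is also a measure with the opposite inequality,
and (3) fails.

For $z\in S$ let $h(z)$ be the least $n$ with $x_n\leq z$, and put
$h(z)=\infty$ if there is none. By Proposition~\ref{pr:exist}, each
subposet $h^{-1}(n)$, $0\leq n\leq\infty$, has a measure $\m_n$ for
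the restriction of $\la$. Define $\m$ by declaring $\m(u)\leq\m(v)$ if
\[
h(u)>h(v),\qquad\text{or}\qquad
h(u)=h(v)=n\text{ and }\m_n(u)\leq\m_n(v).
\]
Then $\m(y_0)<\m(x_0)$. Condition (M1) holds because $h$ reverses the
order, and (M2) is clear.

To verify (M3), suppose that $\la(u)\geq\la(v)$ and $\m(u')<\m(v)$ for
all $u'<u$. If $h(u)>h(v)$ we are done, and if $h(u)=h(v)=n$ we use
(M3) for $\m_n$. It remains to exclude the case $n=h(u)<h(v)$. In that
case $v\neq u$, and therefore $v\not\leq u$. Every $u'<u$ satisfies
$h(u')\geq h(v)>n$, whereas $x_n\leq u$ and $h(x_n)\leq n$. Thus
$u=x_n$. If $u$ is the final value of an eventually constant sequence
$(x_i)$, then $\dn u$ is an initial segment for $\la$, and we get the
contradiction $v\leq u$. Otherwise $u=x_j>x_{j+1}$ for some $j$. Then
$h(v)\leq h(x_{j+1})\leq j+1$, so $x_{j+1}\leq v$. On the other hand,
$v$ lies in the initial segment $D_j$, so $v\leq y_j=y_{j+1}$. This is
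impossible because $x_{j+1}$ and $y_{j+1}$ are incomparable.
\end{proof}

If $\la$ satisfies (L3), then the chain length function of \cite{K1}
is a measure by \cite[Proposition~1.5]{K1}. So it is equivalent to
$\la^*$, and our notation agrees with that of \cite{K1}.

\subsection*{Ordinal values}
There is an explicit formula when $T$ is well-ordered. Order the power
set $2^T$ lexicographically, so that $A<B$ if the least element of the
symmetric difference lies in $B$. This is a total order in which every
subset has a supremum. Note that $S$ satisfies the descending chain
condition in this situation.

\begin{prop}\label{pr:ord}
Let $\la\colon S\to T$ be a length function with $T$ well-ordered.
Then $\la^*$ is equivalent to the map $\m\colon S\to 2^T$ given
recursively by
\[
\m(x)=\Big(\sup_{x'<x}\m(x')\Big)\cup\{\la(x)\}.
\]
\end{prop}
\begin{proof}
Put $A_x=\sup_{x'<x}\m(x')$. We have $\max\m(x)=\la(x)$ by induction.
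Indeed, removing all elements $\geq\la(x)$ from $A_x$ leaves an upper
bound of the sets $\m(x')$, so $A_x$ has no such elements. This gives
(M2), and (M1) is clear.

Now let $t=\la(y)\leq\la(x)$ and $\m(x')<\m(y)$ for all $x'<x$. Every
set smaller than $\m(y)$ is bounded above by
$(\m(y)\setminus\{t\})\cup\{s\in T\mid s>t\}$, which is itself smaller
than $\m(y)$. Thus $A_x<\m(y)$. The least element $s$ of the symmetric
difference lies in $\m(y)$, so $s\leq t\leq\la(x)$. If $s<\la(x)$,
then $\m(x)<\m(y)$. If $s=\la(x)$, then $\m(x)=\m(y)$. Hence $\m$ is a
measure and Theorem~\ref{th:poset} applies.
\end{proof}

\subsection*{Measures and trees}
One may ask for a criterion that applies to a single length function
on a poset with staircases. The next result shows that this question
contains the problem of counting the infinite branches of an arbitrary
countable tree.

Let $\omega=\{0,1,2,\ldots\}$ and let
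$p\colon\omega\to\omega\cup\{-1\}$ satisfy $p(k)<k$ for all $k$. We
view $p(k)$ as the parent of $k$ in a forest whose roots are the $k$
with $p(k)=-1$. Every countably infinite rooted forest arises in this
way. A \emph{branch} is an infinite set $\{k_0<k_1<\ldots\}$ with
$p(k_0)=-1$ and $p(k_{i+1})=k_i$ for all $i$.

\begin{prop}\label{pr:tree}
For every such $p$ there is a countable poset $S$ with a length
function $\la\colon S\to\bbZ$ whose measures, up to equivalence,
correspond bijectively to the branches.
\end{prop}
\begin{proof}
Say that $k$ \emph{spans} $n$ if $p(k)<n<k$. A set $B\subseteq\omega$
is a branch if and only if for all $n\in\omega$
\begin{equation}\label{eq:yablo}
n\in B\quad\Longleftrightarrow\quad\text{no element of $B$ spans $n$}.
\end{equation}
Branches clearly have this property. Conversely, \eqref{eq:yablo}
forces $B$ to be infinite, and for $k\in B$ there is no element of $B$
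strictly between $p(k)$ and $k$. If $p(k)\notin B\cup\{-1\}$, then
some $j\in B$ spans $p(k)$. This implies $j>k$, so $j$ spans $k$,
which is impossible. Thus $B$ is a branch.

The elements of $S$ are the symbols $g_n$ and $a_{n,n}$ for
$n\in\omega$, together with $a_{k,n}$ and $b_{k,n}$ whenever $k$ spans
$n$. Put
\[
\la(g_n)=\la(a_{k,n})=-2n\qquad\text{and}\qquad\la(b_{k,n})=-2n-1.
\]
The order is generated by the relations $z<g_n$ for all $z$ with
$\la(z)<-2n$, and by the chains
\begin{equation}\label{eq:chain}
g_{k+1}<a_{k,k}<b_{k,k-1}<a_{k,k-1}<\ldots<a_{k,p(k)+1}
\qquad(k\in\omega).
\end{equation}
Then $\la$ is a length function. Let $L_k$ be the chain
\eqref{eq:chain} with $g_{k+1}$ removed. Each $z\in L_k$ has a
greatest predecessor $z^-$ in $S$, namely its left neighbour in
\eqref{eq:chain}.

Let $\m$ be a measure. For $z\in L_k$ and $y\in S$ we have
\begin{equation}\label{eq:step}
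\m(z^-)<\m(y)\text{ and }\la(z)\geq\la(y)
\quad\Longrightarrow\quad\m(z)\leq\m(y),
\end{equation}
and the conclusion is strict if $\la(z)>\la(y)$. In particular
$\m(a_{k,n})\leq\m(g_n)$, and so $\m(z)\leq\m(g_n)$ whenever
$\la(z)\leq-2n$. Call $(k,n)$ \emph{tight} if $\m(a_{k,n})=\m(g_n)$,
and let $B$ be the set of all $k$ such that $(k,k)$ is tight. Suppose
that $k$ spans $n$.
\begin{enumerate}
\item[(a)] If $(k,n+1)$ is not tight, then two applications of
\eqref{eq:step} give $\m(b_{k,n})<\m(a_{k,n})<\m(g_{n+1})$. So $(k,n)$
is not tight.
\item[(b)] If $(k,n+1)$ is tight, then $\m(g_{n+1})<\m(b_{k,n})$. From
\eqref{eq:step} we get $\m(b_{j,n})\leq\m(b_{k,n})$ for all $j$
spanning $n$. Hence $\m(z)\leq\m(b_{k,n})<\m(a_{k,n})$ for all
$z<g_n$, and $(k,n)$ is tight by (M3). Moreover, repeated use of
\eqref{eq:step} gives $\m(z)<\m(b_{k,n})$ for all $z\in L_n$. So
$n\notin B$.
\end{enumerate}
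It follows that $(k,n)$ is tight if and only if $k\in B$, and that
$n\notin B$ if some element of $B$ spans $n$. If no element of $B$
spans $n$, then (a) gives $\m(z)\leq\m(g_{n+1})<\m(a_{n,n})$ for all
$z<g_n$, and $n\in B$ by (M3). Thus $B$ is a branch. We have also
shown that
\begin{equation}\label{eq:blocks}
\begin{aligned}
&\m(g_{n+1})<\m(a_{n,n})=\m(g_n)&&\text{if }n\in B,\\
&\m(g_{n+1})<\m(L_n)<\m(b_{k,n})<\m(a_{k,n})=\m(g_n)
&&\text{if $k\in B$ spans $n$},
\end{aligned}
\end{equation}
where $\m(L_n)$ stands for the strictly increasing list of values on
$L_n$. Every element of $S$ occurs here, so $B$ determines $\m$ up to
equivalence.

Conversely, let $B$ be a branch. Each $n\notin B$ is spanned by
exactly one $k\in B$, so \eqref{eq:blocks} defines a map $\m$ onto a
totally ordered set. It satisfies (M2), and it increases along the
chains \eqref{eq:chain}. The elements $a_{k,n}$ and $b_{k,n}$ occur in
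the line with index $n$ or in the line with index $k\geq n$. Therefore
$\m(a_{k,n})\leq\m(g_n)$ and $\m(b_{k,n})<\m(g_n)$, and (M1) follows.
For (M3), suppose that $\m(y)<\m(x)$ and $\la(y)\leq\la(x)$. We need
$x'<x$ with $\m(y)\leq\m(x')$. If $x=b_{k,n}$ with $k\in B$, take
$x'=a_{k,n+1}$. The values strictly between $\m(x')$ and $\m(x)$ are
taken only on $L_n$, where all lengths exceed $\la(x)$. For every
other $x$, the value immediately preceding $\m(x)$ is taken at some
$x'<x$. Thus $\m$ is a measure, and its branch is $B$.
\end{proof}

\begin{exm}\label{ex:yablo}
If $p(k)=-1$ for all $k$, then there is no measure at all. Here
\eqref{eq:yablo} says that $n$ belongs to $B$ if and only if no larger
number does, which is Yablo's paradox \cite{Y}. Other choices of $p$
give any finite number of measures, or countably many, or continuum
many.
\end{exm}

\section{Artinian categories}

We collect the facts about abelian categories that will be needed.
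Throughout, $\A$ is an abelian category whose isomorphism classes of
objects form a set.

\subsection*{Subobjects}
Let $\ind\A$ be the set of isomorphism classes of indecomposable
objects. We always assume that every monomorphism from an
indecomposable object to itself is invertible. Then the existence of a
monomorphism $X\to Y$ defines a partial order $X\subseteq Y$ on
$\ind\A$, and $X\subset Y$ means that $X$ is isomorphic to a proper
subobject of $Y$. For a set $\C$ of objects, $\Sub\C$ denotes the
class of objects which embed into a finite direct sum of objects from
$\C$.

\subsection*{The ordinal length}
The category $\A$ is \emph{artinian} if every object satisfies the
descending chain condition on subobjects, and \emph{noetherian} if
$\A^\op$ is artinian. Let $\A$ be artinian. Then the above assumption
is automatic, each object is a finite direct sum of indecomposables,
and $\ind\A$ satisfies the descending chain condition. The
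\emph{ordinal length} of an object is defined recursively by
\[
|X|=\sup\{|X'|+1\mid X'\text{ is a proper subobject of }X\}.
\]
This is dual to Gulliksen's length of a noetherian module \cite{Gu}.
It is finite if and only if $X$ has a composition series, and then it
is the composition length. An induction on $|X|$ shows that
$|X/K|\leq|X|$ for every subobject $K$. Equality may hold for
$K\neq 0$, as a Pr\"uefer group shows.

\subsection*{The Nakayama condition}
A subobject $K$ of $X$ is \emph{fully invariant} if $f(K)\subseteq K$
for every endomorphism $f$ of $X$. Consider the following condition on
$\A$.
\begin{enumerate}
\item[(N)] If $K\neq 0$ is a fully invariant subobject of an
indecomposable object $X$, and $f_1,\ldots,f_n$ are non-invertible
endomorphisms of $X$, then $K\cap\bigcap_i\Ker f_i\neq 0$.
\end{enumerate}

\begin{exm}\label{ex:N}
(1) Suppose that $\A$ is linear over a field and has finite
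dimensional morphism spaces. Then (N) holds. In fact, the $f_i$ lie in
a nilpotent ideal. So there is a longest product $g$ of the $f_i$,
possibly empty, with $g(K)\neq 0$, and $g(K)$ is contained in
$K\cap\bigcap_i\Ker f_i$.

(2) Let $\La$ be a \emph{noetherian algebra}, that is, a module-finite
algebra over a commutative noetherian ring $R$. Write $\fgmod\La$ for
the category of finitely generated modules. Then $(\fgmod\La)^\op$ is
artinian. It satisfies (N) if the indecomposable modules have local
endomorphism rings. Indeed, (N) asks that $U+\sum_if_i(X)\neq X$ for
each fully invariant submodule $U\neq X$. This is Nakayama's lemma for
the $\End(X)$-module $X/U$, which is finitely generated since it is so
over $R$.
\end{exm}

The next lemma is a form of the anti-exchange property. For modules of
finite length, compare \cite[Proposition~2.13]{E}.

\begin{lem}\label{le:anti}
Let $\A$ be artinian and satisfy {\rm (N)}. Let $X$ be indecomposable
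and $\C$ a set of objects with $X\notin\Sub\C$. If $Y_1,\ldots,Y_r$
are indecomposable objects in $\Sub(\{X\}\cup\C)$, then every
monomorphism $\p\colon X\to\bigoplus_iY_i$ has an invertible component
$\p_i$.
\end{lem}
\begin{proof}
The subobjects $K$ of $X$ with $X/K\in\Sub\C$ are closed under finite
intersections. Let $K$ be the smallest one. Then $K\neq 0$, and every
morphism from $X$ to an object of $\Sub\C$ vanishes on $K$. Applying
this to the composites $X\to X\to X/K$, we see that $K$ is fully
invariant. Now embed each $Y_i$ into some $X^{n_i}\oplus C_i$ with
$C_i\in\Sub\C$. Composition with $\p$ gives a monomorphism
$(f_1,\ldots,f_n,g)\colon X\to X^n\oplus C$, where $C\in\Sub\C$ and
each $f_j$ factors through some $\p_i$. Since $g$ vanishes on $K$, we
have $K\cap\bigcap_j\Ker f_j=0$. By (N), some $f_j$ is invertible. So
some $\p_i$ is a split monomorphism, and it is invertible because
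$Y_i$ is indecomposable.
\end{proof}

\section{The Gabriel-Roiter measure}

We apply the results of the first section to the poset $\ind\A$ and
then study the behaviour of the measure with respect to direct sums.

\subsection*{Length functions}
A \emph{length function} on $\A$ is a length function on the poset
$\ind\A$. Suppose that $\ell$ is defined on all objects, takes values
in a totally ordered abelian group, is additive on short exact
sequences, and satisfies $\ell(X)>0$ for $X\neq 0$. Then $\ell$
restricts to a length function, which we call \emph{additive}. The
length functions of \cite[\S3]{K1} are the additive ones with values
in $\bbR$, on a length category.

\begin{exm}\label{ex:length}
(1) The ordinal length is a length function on every artinian
category.

(2) Let $V$ be a projective scheme over a field, with a fixed very
ample line bundle. Order $\bbQ[t]$ by the sign of the leading
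coefficient. Then the Hilbert polynomial is an additive length
function on the category $\coh V$ of coherent sheaves, and also on the
artinian category $(\coh V)^\op$.
\end{exm}

\subsection*{An axiomatic characterization}
Here is our main result.

\begin{thm}\label{th:main}
Let $\A$ be an artinian abelian category, or more generally an abelian
category such that $\ind\A$ has no staircase. For every length
function $\ell$ on $\A$ there is a map $\m\colon\ind\A\to P$ to a
totally ordered set such that for all $X,Y\in\ind\A$:
\begin{enumerate}
\item[(GR1)] If $X\subseteq Y$, then $\m(X)\leq\m(Y)$.
\item[(GR2)] If $\m(X)=\m(Y)$, then $\ell(X)=\ell(Y)$.
\item[(GR3)] If $\ell(X)\geq\ell(Y)$ and $\m(X')<\m(Y)$ for all
$X'\subset X$, then $\m(X)\leq\m(Y)$.
\end{enumerate}
Every map from $\ind\A$ to a partially ordered set with these
properties is equivalent to $\m$.

Conversely, if $\ind\A$ has a staircase, then for some length function
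there are two inequivalent maps satisfying {\rm (GR1) -- (GR3)}. This
happens for every noetherian $\A$ which is not a length category.
\end{thm}
\begin{proof}
All assertions but the last follow from Theorem~\ref{th:poset}. Let
$\A$ be noetherian and $X$ an object which is not artinian. Choose a
subobject $U$ that is maximal such that $C=X/U$ is not artinian. Then
all proper quotients of $C$ are artinian. So no non-zero subobject of
$C$ is artinian. Any two non-zero subobjects $U_1,U_2$ intersect
non-trivially, since otherwise $C$ embeds into $C/U_1\oplus C/U_2$.
Thus all non-zero subobjects of $C$ are indecomposable, and none is
simple. An infinite descending chain of them, together with a simple
quotient of $C$, gives a staircase.
\end{proof}

We call $\m=\ell^*$ the \emph{Gabriel-Roiter measure} of $\A$ with
respect to $\ell$. The length function in the converse statement need
not be additive. However, both existence and uniqueness can also fail
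for additive ones; see Proposition~\ref{pr:real} and the example at
the end of the paper.

\begin{rem}
Let $\A$ be artinian and $\ell$ the ordinal length. By
Proposition~\ref{pr:ord}, we may view $\m(X)$ as a set of ordinals
with largest element $|X|$. Intersection with $\omega$ preserves
lexicographic suprema. So by induction $\m(X)\cap\omega$ is the
supremum of the classical measures of the indecomposable subobjects of
finite length. This is how the measure of a module of infinite length
is defined in \cite{R} and \cite[\S3]{KP}. Thus that invariant is the
part of $\m(X)$ which consists of finite ordinals.
\end{rem}

\subsection*{A category without a measure}
Every example from the first section occurs inside an abelian category.

\begin{prop}\label{pr:real}
Let $\la\colon S\to T$ be a length function on a poset. There is an
abelian category $\A$ with an additive length function $\ell$ such
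that $S$ is isomorphic to a down-set of $\ind\A$ on which $\ell$ is
equivalent to $\la$. In particular, there is an abelian category with
an additive length function for which no map satisfies
{\rm (GR1) -- (GR3)}.
\end{prop}
\begin{proof}
Let $Q$ be the quiver with vertex set $S$ and one arrow $y\to x$ for
each pair $y<x$. Fix a field $k$. Let $\cP$ be the category of finite
direct sums of objects $P_x$ $(x\in S)$, where $\Hom(P_y,P_x)$ has the
paths from $y$ to $x$ as a $k$-basis.

A morphism $f\colon P\to P'$ in $\cP$ involves only a finite subquiver
$Q'$. The algebra $kQ'$ is finite dimensional and hereditary. So
$P=K\oplus I$, where $f$ vanishes on $K$ and $f|_I$ is a monomorphism
over $Q'$. Any path in $Q$ which ends at a vertex of $Q'$ has a unique
longest final part in $Q'$. Hence the restriction of $\Hom(P_z,-)$ to
the path category of $Q'$ is a direct sum of representable functors,
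for each $z\in S$. It follows that $f|_I$ is a monomorphism in $\cP$.

Therefore the finitely presented contravariant functors from $\cP$ to
vector spaces form an abelian category $\A$. We identify $\cP$ with
the representable functors; they are projective and closed under
subobjects in $\A$. Each arrow of $Q$ is a monomorphism, so the
indecomposable subobjects of $P_x$ are, up to isomorphism, the $P_y$
with $y\leq x$. Thus $S$ is a down-set of $\ind\A$.

Order the free abelian group with basis $(e_t)_{t\in T}$ by the sign
of the non-zero coefficient with the largest index. Put
$\ell(\bigoplus_iP_{x_i})=\sum_ie_{\la(x_i)}$. Each $M\in\A$ has a
resolution $0\to P'\to P\to M\to 0$ with $P,P'\in\cP$, and we set
$\ell(M)=\ell(P)-\ell(P')$. This is well defined by Schanuel's lemma
and additive by the horseshoe lemma. After cancelling summands, no
component of $P'\to P$ is invertible. Then for each summand $P_y$ of
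$P'$ there is a summand $P_x$ of $P$ with $y<x$. Hence $\ell(M)>0$ for
$M\neq 0$.

For the last assertion take $S$ from Example~\ref{ex:yablo}, and
recall that measures restrict to down-sets.
\end{proof}

\subsection*{Gabriel's main property}
From now on let $\A$ be artinian. Fix a length function $\ell$ and put
$\m=\ell^*$. Call $X\in\ind\A$ \emph{good} if for every monomorphism
$\p\colon X\to\bigoplus_{i=1}^rY_i$ with $Y_i\in\ind\A$,
\[
\m(X)<\max_i\m(Y_i)\qquad\text{or some component $\p_i$ is
invertible.}
\]
The measure has the \emph{main property} if all indecomposable objects
are good. Then $\m(X)\leq\max_i\m(Y_i)$ for every such $\p$, and $\p$
splits in case of equality. For length categories and additive real
valued $\ell$, the main property is Gabriel's theorem in the form of
\cite[Proposition~3.2]{K1}. The next lemma isolates the argument given
there. Both the definition and the lemma apply, without change, to a
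length function on any subset of $\ind\A$ that is closed under
indecomposable subquotients, the $Y_i$ being taken from that subset.

\begin{lem}\label{le:good}
Let $X\in\ind\A$.
\begin{enumerate}
\item To show that $X$ is good, it suffices to consider monomorphisms
whose components are epimorphisms.
\item Suppose that all $X'\subset X$ are good. Let
$\p\colon X\to\bigoplus_iY_i$ be a monomorphism and
$\m(Y_k)=\max_i\m(Y_i)$. If $\ell(X)\geq\ell(Y_k)$, then
$\m(X)\leq\m(Y_k)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Given $\p$, write the image of $\p_i$ as a direct sum of
indecomposables $Y_{ij}$. The induced monomorphism
$X\to\bigoplus_{i,j}Y_{ij}$ has epimorphic components. If
$\m(X)<\m(Y_{ij})$ for some $i,j$, then $\m(X)<\m(Y_i)$. If some
$X\to Y_{ij}$ is invertible, then $\p_i$ is a monomorphism, so either
$\p_i$ is invertible or $\m(X)<\m(Y_i)$.

(2) Let $X'$ be a proper indecomposable subobject of $X$. No composite
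$X'\to X\to Y_i$ is invertible, because $X$ is indecomposable. Thus
$\m(X')<\m(Y_k)$, and (GR3) applies.
\end{proof}

\begin{prop}\label{pr:additive}
Suppose that $\ell(X)>\ell(Y)$ whenever there is a non-invertible
epimorphism $X\to Y$ between indecomposable objects. Then $\ell^*$ has
the main property. In particular, this holds if $\ell$ is additive.
\end{prop}
\begin{proof}
By induction we may assume that all $X'\subset X$ are good. Let
$X\to\bigoplus_iY_i$ be a monomorphism whose components are
non-invertible epimorphisms. Then $\ell(X)>\ell(Y_i)$ for all $i$, so
$\m(X)<\max_i\m(Y_i)$ by Lemma~\ref{le:good}(2) and (GR2). Hence $X$
is good by Lemma~\ref{le:good}(1).
\end{proof}

For example, the Hilbert polynomial determines a total preorder on the
indecomposable coherent sheaves on a projective scheme. If
$\bigoplus_iF_i\to F$ is an epimorphism, with $F$ and all $F_i$
indecomposable, then either it splits or $\m(F)<\max_i\m(F_i)$.

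In many artinian categories no length function satisfies the
hypothesis of Proposition~\ref{pr:additive}, since an indecomposable
object may be a proper quotient of itself. The following theorem does
not need that hypothesis.

\begin{thm}\label{th:nak}
Let $\A$ be an artinian abelian category satisfying {\rm (N)}. Then
there is a length function $\ell$ on $\A$ such that
\begin{enumerate}
\item $\ell$ is the composition length on objects of finite length,
\item $|X|<|Y|$ implies $\ell(X)<\ell(Y)$, and
\item $\ell^*$ has the main property.
\end{enumerate}
\end{thm}
\begin{proof}
The sets $S_\a=\{X\in\ind\A\mid |X|<\a\}$ are closed under
indecomposable subquotients. We define $\ell$ on $S_\a$ by recursion
on $\a\geq\omega$, so that (1) -- (3) hold on $S_\a$. Extending $\ell$
does not change the measure on the down-set $S_\a$. By
Lemma~\ref{le:good}(1), it therefore does not affect whether an object
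of $S_\a$ is good. On $S_\omega$ we take the composition length and
use the argument of Proposition~\ref{pr:additive}. At limit ordinals
we take the union.

Suppose that $\ell$ is defined on $S_\a$, and let
$E=S_{\a+1}\setminus S_\a$. The elements of $E$ are maximal in
$S_{\a+1}$. So we obtain a length function on $S_{\a+1}$ whenever we
assign to them new values that are larger than all the old ones. First
let $\ell'$ be the extension which is constant on $E$, and let $\m'$
be its measure.

Fix a value $m\in\m'(E)$ and put
\[
G=\{X\in S_{\a+1}\mid\m'(X)=m\},\qquad
\cL=\{Y\in S_{\a+1}\mid\m'(Y)<m\}.
\]
Then $G\subseteq E$ by (GR2). Since $\ell'$ takes its largest value on
$E$, Lemma~\ref{le:good}(2) shows that $G\cap\Sub\cL=\emptyset$. Call
a subset $B\subseteq G$ \emph{closed} if $B=G\cap\Sub(B\cup\cL)$. The
sets $\emptyset$ and $G$ are closed, and so are intersections of
closed sets and unions of chains of closed sets. Choose a maximal
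chain of closed sets. It contains $\emptyset$ and $G$, and it is
stable under unions and intersections. For $X\in G$, let $B_X$ be its
smallest member containing $X$, and $B'_X$ its largest member not
containing $X$. No member lies strictly between these two, so
maximality gives
\[
B_X=G\cap\Sub(\{X\}\cup B'_X\cup\cL).
\]
Also $X\notin\Sub(B'_X\cup\cL)$, because $B'_X$ is closed. Thus
Lemma~\ref{le:anti} yields the following.
\begin{enumerate}
\item[($*$)] Every monomorphism $X\to\bigoplus_iY_i$ with all
$Y_i\in B_X\cup\cL$ has an invertible component.
\end{enumerate}

Do this for every $m\in\m'(E)$. Refine $\m'$ to a map $\m$ onto a
totally ordered set by keeping all strict inequalities and all
equalities on $S_\a$, and by setting
\[
\m(X)\leq\m(Y)\quad:\Longleftrightarrow\quad B_X\subseteq B_Y
\]
for $X,Y\in E$ with $\m'(X)=\m'(Y)$. Now extend $\ell$ to $S_{\a+1}$
by new values, larger than all the old ones, which are ordered by
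\[
\ell(X)\geq\ell(Y)\quad:\Longleftrightarrow\quad\m(X)\leq\m(Y)
\qquad\text{for }X,Y\in E.
\]

We claim that $\m$ is the measure for $\ell$. Condition (GR1) is
inherited from $\m'$, and (GR2) holds by construction. For (GR3), let
$\ell(X)\geq\ell(Y)$ and $\m(X')<\m(Y)$ for all $X'\subset X$. If
$Y\in E$, then $X\in E$, and $\m(X)\leq\m(Y)$ by the definition of
$\ell$. If $Y\in S_\a$, then all comparisons with $Y$ are the same for
$\ell$ and $\m$ as for $\ell'$ and $\m'$. So we can use (GR3) for
$\m'$. This proves the claim.

Finally, let $X\in E$ and let $X\to\bigoplus_iY_i$ be a monomorphism
with $Y_i\in S_{\a+1}$ and $\m(Y_i)\leq\m(X)$ for all $i$. Then each
$Y_i$ lies in $B_X\cup\cL$, where $\cL$ is formed for $m=\m'(X)$. By
($*$), some component is invertible. Thus $X$ is good, and the
recursion step is complete.
\end{proof}

\begin{cor}
Let $\La$ be a noetherian algebra over $R$. The following are
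equivalent.
\begin{enumerate}
\item Every indecomposable finitely generated $\La$-module has a local
endomorphism ring.
\item There is a length function on $(\fgmod\La)^\op$ whose
Gabriel-Roiter measure has the main property.
\end{enumerate}
The length function can be chosen to extend the composition length.
The conditions hold in particular if $R$ is a complete local ring.
\end{cor}
\begin{proof}
Example~\ref{ex:N} and Theorem~\ref{th:nak} show that (1) implies (2).
For the converse, let $f$ be an endomorphism of an indecomposable
object $X$, and apply the main property to
$(f,1-f)\colon X\to X\oplus X$. It follows that $f$ or $1-f$ is
invertible. If $R$ is complete local, then $\End(X)$ is a
module-finite $R$-algebra without non-trivial idempotents, and hence
local.
\end{proof}

\begin{rem}
Theorem~\ref{th:nak} is false without some hypothesis on $\A$, even if
one only asks that $\p$ splits in case of equality. Let $U$ be the
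punctured spectrum of $k[[x,y]]$. Then $(\coh U)^\op$ is artinian, the
sheaf $\cO_U$ has the local endomorphism ring $k[[x,y]]$, and
$(x,y)\colon\cO_U^2\to\cO_U$ is a non-split epimorphism. We do not
claim that (N) itself is necessary in general.
\end{rem}

\subsection*{The projective line}
Let $\bbP^1$ be the projective line over an algebraically closed
field. Its indecomposable coherent sheaves are the line bundles
$\cO(n)$, $n\in\bbZ$, and the torsion sheaves $T_r(q)$ of length
$r\geq 1$ supported at a closed point $q$. Their Hilbert polynomials
are $t+n+1$ and $r$.

Consider first the artinian category $(\coh\bbP^1)^\op$. The strict
relations between indecomposables are $T_r(q)\subset T_s(q)$ for
$r<s$, and $T_r(q)\subset\cO(n)$ for all $r,q,n$. The measure with
respect to the Hilbert polynomial does not depend on $q$ and gives the
order
\[
T_1<T_2<T_3<\ldots\qquad\ldots<\cO(1)<\cO<\cO(-1)<\ldots
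\]
It has the main property by Proposition~\ref{pr:additive}. With
respect to the ordinal length, all line bundles have the same measure
$\{1,2,3,\ldots\}\cup\{\omega\}$, and the epimorphism
$\cO(-1)^2\to\cO$ violates the main property. As (N) holds here, the
refinement of the ordinal length in Theorem~\ref{th:nak} cannot be
avoided.

Now consider $\coh\bbP^1$ itself. The poset of indecomposables is a
disjoint union of chains, one for each point $q$ and one formed by the
line bundles. It contains the staircase $(\cO(-n),T_1(q))_{n\geq 0}$.
Both of the orders
\begin{gather*}
T_1<T_2<T_3<\ldots\qquad\ldots<\cO(-1)<\cO<\cO(1)<\ldots\\
\ldots<\cO(-1)<\cO<\cO(1)<\ldots\qquad T_1<T_2<T_3<\ldots
\end{gather*}
satisfy (GR1) -- (GR3) with respect to the Hilbert polynomial. So the
axioms do not decide whether the torsion sheaves lie below or above
the line bundles.

\end{document}
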